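\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathcal{R}^{\perp}}

\begin{document}

\title{An $L^2$ proof of the H\"older regularity criterion for the
supercritical quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We give a short, self-contained proof of a
theorem of Constantin and Wu: a Leray--Hopf weak solution of the 2D
quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$,
$\alpha<1/2$, that is bounded in $C^\delta$ on $[t_0,T]$ for some
$\delta>1-2\alpha$ is $C^\infty$ on $(t_0,T]$. A single commutator
estimate takes the weak solution from $L^2$ to every Sobolev space.

\bigskip
\noindent AMS (MOS) Numbers: 35Q35, 35B65, 76D03

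\medskip
\noindent Keywords: quasi-geostrophic equation, supercritical
dissipation, weak solutions, regularity criterion, commutator estimate.

\section{Introduction}

This note concerns the dissipative quasi-geostrophic (QG) equation
\begin{equation}\label{qg}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,
\qquad x\in\R^2,\quad t>0.
\end{equation}
Here $\theta$ is real valued, $\kappa$ and $\alpha$ are positive,
$\Lambda=(-\Delta)^{1/2}$, and the velocity is given by the Riesz
transforms of $\theta$:
\begin{equation}\label{vel}
u=\Rp\theta=(-\mathcal R_2\theta,\mathcal R_1\theta).
\end{equation}
The equation models the temperature on the boundary of a rapidly
rotating stratified fluid (see \cite{CMT}, \cite{Pe}).

Global weak solutions exist for all $L^2$ data \cite{Re}. Smooth data
yield global smooth solutions when $\alpha>\frac12$ (\cite{CW99},
\cite{Re}) and when $\alpha=\frac12$ (\cite{CV}, \cite{KNV}). For
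$\alpha<\frac12$ this is, as far as we know, still undecided. In that
range Constantin and Wu \cite{CW08} proved that a weak solution is smooth
as long as it stays bounded in $C^\delta$ with $\delta>1-2\alpha$. Their
criterion is the last step of several later regularity results, for
instance \cite{CZV} and \cite{Dai}.

The proof in \cite{CW08} raises the H\"older exponent step by step until
it exceeds one, and leaves further smoothness to standard methods. It
uses Bony's decomposition, $L^p$ estimates with $p$ large, an $L^p$ lower
bound for the dissipation of a dyadic block (see \cite{CMZ}), and Besov
embeddings. Other routes are now known, and some give more general
results. Dong and Pavlovi\'c (\cite{DP1}, \cite{DP2}) obtained scale
invariant criteria; the proof in \cite{DP1} combines local existence,
uniqueness and smoothing theorems in Besov spaces. Silvestre \cite{Si}
proved a $C^{1,\beta}$ estimate for linear drift-diffusion equations by
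an extension problem and improvement of flatness. The nonlinear maximum
principle of Constantin and Vicol \cite{CVi}, recently streamlined for
$\alpha=\frac12$ by Caselli \cite{Ca}, turns a H\"older bound into a
gradient bound. That bound is an a priori estimate for smooth solutions,
so it must still be transferred to the given weak solution and followed
by estimates of higher derivatives.

Our purpose is to prove the theorem of \cite{CW08} without any of these
tools. The idea is to leave the H\"older exponent fixed and to improve
Sobolev regularity instead. In $L^2$, the commutator of the transport
term with a projection to frequency $2^j$ is at most
\[
C\,2^{(1-\delta-s)j}\,\|\theta\|_{C^\delta}\|\theta\|_{H^s}
\qquad\text{for every } s\ge0,
\]
and by Plancherel's theorem the dissipation damps that frequency at the
rate $\kappa2^{2\alpha j}$. A bound in $H^s$ therefore improves by any
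amount less than $\delta+2\alpha-1$. The case $s=0$ is available for
every weak solution, and there is no upper limit on $s$. Thus one
induction, applied to the weak solution itself, gives all derivatives.
Apart from textbook inequalities and the basic properties of $H^s$,
everything that we use is proved below.

The ingredients have earlier sources. Estimating each dyadic block
separately, with a gain of $\delta+2\alpha-1$, is the scheme of
\cite{CW08}. Writing the commutator as an integral of a product of two
increments is the device of Constantin, E and Titi \cite{CET}; see also
\cite{CCFS}. Dai \cite{Dai} applied it to the energy equality for
(\ref{qg}), measuring one increment in $L^2$ and the other in $L^\infty$
as we do. Commutator bounds of the type displayed above are familiar from
paradifferential calculus \cite[Chapter 2]{BCD}. What we contribute is
the observation that this one $L^2$ bound proves the whole theorem,
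together with a derivation of it from a single splitting into low and
high frequencies.

The argument works equally well in $\R^n$ when $u$ is a real,
divergence-free field obtained from $\theta$ by a Fourier multiplier that
is homogeneous of degree zero and smooth away from the origin.

Section \ref{sec:2} fixes notation and proves the commutator estimate.
The theorem is stated and proved in Section \ref{sec:3}.

\section{Dyadic blocks and related estimates}\label{sec:2}

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$ and, for $0<\delta<1$,
\[
D_yf(x)=f(x-y)-f(x),\qquad
[f]_\delta=\sup_{y\ne0}|y|^{-\delta}\|D_yf\|_{L^\infty}.
\]
Up to a sign convention, $\Rp$ is the Fourier multiplier with symbol
$m(\xi)=i(-\xi_2,\xi_1)/|\xi|$. Hence $\Rp f$ is divergence free and
$\|\Rp f\|=\|f\|$.

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$
for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\Z$ define
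\[
\widehat{S_jf}(\xi)=\chi(2^{-j}\xi)\widehat f(\xi),\qquad
\Delta_jf=S_{j+1}f-S_jf=\Phi_j*f.
\]
Then $\Phi_j(x)=2^{2j}\Phi_0(2^jx)$ is a real Schwartz function,
$|\widehat\Phi_j|\le1$, and
\begin{equation}\label{supp}
\widehat\Phi_j(\xi)=0\quad\text{unless}\quad 2^j<|\xi|<2^{j+2}.
\end{equation}
The kernels of the $S_j$ all have the same $L^1$ norm, so
$[S_jf]_\delta\le C[f]_\delta$. For $s\ge0$, Plancherel's theorem and the
identity $f=S_0f+\sum_{j\ge0}\Delta_jf$ give
\begin{align}
\|f-S_jf\|&\le 2^{-sj}\|f\|_{H^s},\label{tail}\\
\|f\|_{H^s}&\le C_s\Big(\|f\|+\sum_{j\ge0}2^{sj}\|\Delta_jf\|\Big).
\label{sum}
\end{align}

The first proposition is classical. We include its proof for
completeness.

\begin{prop}\label{riesz}
If $0<\delta<1$ and $f\in L^2$, then
$[\Rp f]_\delta\le C_\delta[f]_\delta$.
\end{prop}

\begin{proof}
We have $\Rp f=\sum_{j\in\Z}K_j*f$ in $L^2$, where
$K_j(x)=2^{2j}K(2^jx)$ and $\widehat K=m\widehat\Phi_0$. The kernel $K$ is
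a Schwartz function with integral zero, so $K_j*f=\int K_j(y)D_yf\,dy$,
and likewise for $\nabla K_j$. Therefore
\[
\|K_j*f\|_{L^\infty}\le C2^{-\delta j}[f]_\delta,\qquad
\|\nabla K_j*f\|_{L^\infty}\le C2^{(1-\delta)j}[f]_\delta,
\]
and
\[
\|D_y\Rp f\|_{L^\infty}\le C[f]_\delta\sum_{j\in\Z}2^{-\delta j}
\min\{1,2^j|y|\}\le C[f]_\delta\,|y|^\delta.\qedhere
\]
\end{proof}

For a function $g\in L^2$ and a divergence-free field $b\in L^2$, define
the commutator
\[
Q_j(b,g)=\Delta_j\nabla\cdot(bg)-b\cdot\nabla\Delta_jg.
\]
Both terms belong to $L^2$, because $bg\in L^1$ and
$\nabla\Delta_jg\in L^\infty$.

\begin{prop}\label{comm}
Let $0<\delta<1$ and $s\ge0$. If $f\in H^s$, $[f]_\delta<\infty$ and
$v=\Rp f$, then
\[
\|Q_j(v,f)\|\le C\,2^{(1-\delta-s)j}\,[f]_\delta\,\|f\|_{H^s}
\qquad\text{for all } j\in\Z,
\]
where $C$ depends only on $\delta$ and $s$.
\end{prop}

\begin{proof}
For $b$ and $g$ as above,
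\begin{align*}
Q_j(b,g)(x)&=\int\nabla\Phi_j(y)\cdot D_yb(x)\;g(x-y)\,dy\\
&=\int\nabla\Phi_j(y)\cdot D_yb(x)\;D_yg(x)\,dy.
\end{align*}
The first line is the definition. The second follows because
$\int\nabla\Phi_j(y)\cdot D_yb\,dy=\Delta_j\nabla\cdot b=0$. Apply
Minkowski's inequality, with either increment in $L^\infty$ and the other
in $L^2$. Since $\int|\nabla\Phi_j(y)||y|^\delta dy=C2^{(1-\delta)j}$, we
obtain
\begin{equation}\label{two}
\|Q_j(b,g)\|\le C\,2^{(1-\delta)j}
\min\big\{[b]_\delta\|g\|,\ [g]_\delta\|b\|\big\}.
\end{equation}

Now put $\bar f=S_{j-2}f$ and $\bar v=S_{j-2}v$. Their Fourier transforms
are supported in $|\xi|\le2^{j-1}$, so that of $\bar v\bar f$ is supported
in $|\xi|\le2^j$. By (\ref{supp}), $\Delta_j$ annihilates both $\bar f$
and $\bar v\bar f$. Thus $Q_j(\bar v,\bar f)=0$, and by bilinearity
\[
Q_j(v,f)=Q_j(v,f-\bar f)+Q_j(v-\bar v,\bar f).
\]
We use (\ref{two}) on each term, with the high-frequency factor in $L^2$:
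\[
\|Q_j(v,f)\|\le C\,2^{(1-\delta)j}
\big([v]_\delta\|f-\bar f\|+[\bar f]_\delta\|v-\bar v\|\big).
\]
Here $[v]_\delta+[\bar f]_\delta\le C[f]_\delta$ by Proposition
\ref{riesz}, and
$\|v-\bar v\|=\|f-\bar f\|\le2^{-s(j-2)}\|f\|_{H^s}$ by (\ref{tail}).
\end{proof}

\section{The regularity theorem and its proof}\label{sec:3}

As in \cite{CW08}, a Leray--Hopf weak solution is a weak solution in the
class
\begin{equation}\label{LH}
\theta\in L^\infty([0,\infty);L^2(\R^2))\cap
L^2([0,\infty);\dot H^\alpha(\R^2)).
\end{equation}
The equation means that, as distributions in $t$,
\begin{equation}\label{weak}
\frac{d}{dt}\int\theta g\,dx=\int\theta\,u\cdot\nabla g\,dx
-\kappa\int\theta\,\Lambda^{2\alpha}g\,dx
\end{equation}
for all $g\in C_c^\infty(\R^2)$, and hence by density for all Schwartz
functions $g$. The right side is bounded in time, so we may take, as
usual, the version of $\theta$ that is weakly continuous in $L^2$. Only
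the first bound in (\ref{LH}) will be needed.

For $\alpha<\frac12$ the following is Theorem 3.1 of \cite{CW08}.

\begin{thm}\label{main}
Let $\kappa,\alpha>0$, and let $\theta$ be a Leray--Hopf weak solution of
(\ref{qg})--(\ref{vel}). Suppose that $0<t_0<T<\infty$ and
\[
\theta\in L^\infty([t_0,T];C^\delta(\R^2))\quad\text{for some}\quad
\delta>\max\{0,1-2\alpha\}.
\]
Then $\theta\in C^\infty((t_0,T]\times\R^2)$.
\end{thm}

\begin{proof}
Lowering $\delta$ if necessary, we assume $\delta<1$. Set
\[
\varepsilon=\delta+2\alpha-1>0,\qquad
L=\sup_{t\in[t_0,T]}\|\theta(t)\|,\qquad
M=\operatorname*{ess\,sup}_{t\in[t_0,T]}\,[\theta(t)]_\delta.
\]

We begin with an energy inequality for one block. Fix $j\ge0$, and write
$w=\Delta_j\theta$ and $\lambda_j=\kappa2^{2\alpha j}$. The choice
$g=\Phi_j(x-\cdot)$ in (\ref{weak}) gives
\begin{equation}\label{block}
\partial_tw+u\cdot\nabla w+\kappa\Lambda^{2\alpha}w=-Q_j(u,\theta).
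\end{equation}
Since $u$ and $\theta$ are bounded in $L^2$, every term other than
$\partial_tw$ lies in $L^\infty_tL^2_x$. So $w$ is Lipschitz in time with
values in $L^2$, and we may take the inner product of (\ref{block}) with
$w$. The transport term contributes $\frac12\int u\cdot\nabla(w^2)\,dx$,
which vanishes because $u\in L^2$ is divergence free and $w^2\in H^1$.
The dissipation contributes at least $\lambda_j\|w\|^2$, by (\ref{supp})
and Plancherel's theorem. Using
$2\|Q_j\|\|w\|\le\lambda_j\|w\|^2+\lambda_j^{-1}\|Q_j\|^2$, we find that
for almost every $t$
\begin{equation}\label{ode}
\frac{d}{dt}\|w\|^2+\lambda_j\|w\|^2\le
\lambda_j^{-1}\|Q_j(u,\theta)\|^2.
\end{equation}

Next we prove, for all $s\ge0$, the statement
\begin{equation}\tag{$P_s$}
\theta\in L^\infty([\tau,T];H^s)\quad\text{for every }\tau\in(t_0,T).
\end{equation}
Since $(P_0)$ is part of (\ref{LH}), it suffices to show that $(P_s)$
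implies $(P_{s+\varepsilon/2})$. Assume $(P_s)$. Given $\tau\in(t_0,T)$,
choose $\sigma\in(t_0,\tau)$ and let $A$ be the norm of $\theta$ in
$L^\infty([\sigma,T];H^s)$. By Proposition \ref{comm}, for almost every
time in $[\sigma,T]$,
\[
\lambda_j^{-1}\|Q_j(u,\theta)\|\le
C\kappa^{-1}MA\,2^{-(s+\varepsilon)j}.
\]
Integrating (\ref{ode}) from $\sigma$ and taking square roots gives
\[
\|\Delta_j\theta(t)\|\le L\,e^{-\lambda_j(\tau-\sigma)/2}
+C\kappa^{-1}MA\,2^{-(s+\varepsilon)j},\qquad t\in[\tau,T].
\]
The first term on the right decays faster than any power of $2^{-j}$.
Hence $\|\Delta_j\theta(t)\|\le C'2^{-(s+\varepsilon)j}$, with $C'$
independent of $j\ge0$ and of $t\in[\tau,T]$. Now (\ref{sum}), with
$s+\varepsilon/2$ in place of $s$, yields $(P_{s+\varepsilon/2})$.

It remains to treat time derivatives. Fix $\tau\in(t_0,T)$ and write
(\ref{qg}) on $[\tau,T]$ as
\[
\partial_t\theta=F(\theta),\qquad
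F(\theta)=-\Rp\theta\cdot\nabla\theta-\kappa\Lambda^{2\alpha}\theta.
\]
For $s>1$ the space $H^s$ is an algebra, so $F$ is the sum of a bounded
quadratic map and a bounded linear map from $H^{s+1+2\alpha}$ to $H^s$.
Thus $\partial_t\theta\in L^\infty([\tau,T];H^s)$, and therefore
$\theta\in C([\tau,T];H^s)$, for all $s$. If
$\theta\in C^k([\tau,T];H^s)$ for all $s$, then the same is true of
$F(\theta)$, so $\theta\in C^{k+1}([\tau,T];H^s)$ for all $s$. By
induction on $k$ and Sobolev embedding,
$\theta\in C^\infty([\tau,T]\times\R^2)$. As $\tau\in(t_0,T)$ was
arbitrary, the theorem follows.
\end{proof}

\end{document}
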